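\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\DeclareMathOperator{\dv}{div}

\title[An anisotropic converse of Newton's theorem]{An anisotropic converse of Newton's theorem,\\ with applications to Eshelby's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove a converse of Newton's theorem for \emph{anisotropic} Coulomb kernels in $\R^3$ with non-negative Fourier transform: a body that is star-shaped with respect to its centroid, and whose interior potential is quadratic, is an ellipsoid. For such bodies we deduce the strong Eshelby conjecture for every volume-preserving transformation strain and, in an incompressible solid, for every non-hydrostatic eigenstress. The inclusion is allowed to \emph{rotate}, which was the open case. The proof replaces the maximum principle by a sharp one-dimensional inequality.
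\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the bounded sets $\Omega\subset\R^3$ for which the potential
\begin{equation}\label{eq:pot}
U_\Psi\chi_\Omega=W\ast\chi_\Omega,\qquad \hat W(\xi)=\frac{\Psi(\xi/|\xi|)}{|\xi|^2},
\end{equation}
is \emph{quadratic} in $\Omega$, that is, agrees there with a polynomial of degree at most two. The \emph{profile} $\Psi$ is a continuous, even, real function on the sphere $\Sp$, and $\Psi=1$ gives the Newtonian potential. The convolution is defined precisely in Section~\ref{sec:newton}.

The question comes from the theory of elastic inclusions. Consider an infinite isotropic solid with unit shear modulus and Poisson ratio $\nu\in(-1,\frac12]$. If the region $\Omega$ carries a uniform eigenstress $\tau$, a symmetric matrix, then the displacement $u$ and the pressure $q$ solve
\begin{equation}\label{eq:lame}
\Delta u-\nabla q=\dv(\tau\chi_\Omega),\qquad \dv u=-(1-2\nu)q\qquad\text{in }\R^3,
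\end{equation}
with $\nabla u$ and $q$ square integrable. Eshelby \cite{E57} discovered that the strain $\frac12(\nabla u+\nabla u^T)$ is constant in $\Omega$ when $\Omega$ is an ellipsoid, and he conjectured in \cite{E61} that no other shape behaves in this way. In the \emph{weak} form of the conjecture, proved in \cite{KM,Liu}, the strain is assumed to be uniform for all $\tau$. In the \emph{strong} form it is assumed to be uniform for a single $\tau\neq0$, and $\Omega$ is connected.

For $\nu<\frac12$ the strong conjecture is known when the eigenvalues of $\tau$ are all equal or all distinct \cite{ACKLMZ}. In the remaining case $\tau=\operatorname{diag}(\tau_1,\tau_1,\tau_3)$, with $\tau_1\ne\tau_3$, the problem depends only on the number
\begin{equation}\label{eq:c}
c:=\frac{2(1-2\nu)\,\tau_1}{\tau_3-\tau_1}.
\end{equation}
Song \cite{Song} proved the conjecture for $c\le-2$ and for $c\ge1$. Mortazavi \cite{Mor} proved it for $-2<c\le0$ under the assumption that the inclusion does not rotate, that is, $\operatorname{curl}u=0$ in $\Omega$, and left the rotating case open. The range $-2<c\le0$ contains the volume-preserving transformations and all incompressible solids. Rotation is the typical situation: even an ellipsoid rotates, unless $e_3$ is one of its axes.

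We settle the rotating case for inclusions that are star-shaped with respect to their centroid, and in particular for all convex inclusions. No regularity of the boundary is required. The link with \eqref{eq:pot} is that uniform strain makes the potential with profile
$$
\Psi(\omega)=2\omega_3^2-c
$$
quadratic in $\Omega$, and this profile is non-negative exactly when $c\le0$. We show that the sign of $\Psi$ alone forces $\Omega$ to be an ellipsoid.

For $\Psi=1$ this conclusion is the classical converse of Newton's theorem, due to Dive \cite{Dive} and Nikliborc \cite{Nik}; see also \cite{DF}. The classical proofs compare $\Omega$ pointwise with an ellipsoid that touches it. For a general profile the force $\nabla W$ is not central and there is no maximum principle, so we argue differently. We first decompose the potential into plane waves and derive an identity for the sections of $\Omega$, averaged over all directions with weight $\Psi$. We then show that each direction contributes a non-negative amount to this identity, and that it contributes zero only if the sections have the areas of those of an ellipsoid.

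\subsection{Method and main results}
Let $A_\omega(t)$ be the area of the section $\Omega\cap\{x\cdot\omega=t\}$. For an ellipsoid every $A_\omega$ is a truncated parabola. Our first result is an inequality that singles out these parabolas among all non-negative functions. For a continuous function $A$ on $\R$ with compact support we set
\begin{equation}\label{eq:PC}
(PA)(t):=\frac12\int_0^1A(st)\,\frac{ds}{\sqrt s},\qquad C_\pm(A):=\frac12\int_0^\infty A(\pm t)\,\frac{dt}{\sqrt t}.
\end{equation}

\begin{theorem}\label{thm:line}
Let $A\in H^1(\R)$ be non-negative, compactly supported and not identically zero, and let $\sigma^2:=\int_\R t^2A\,dt\big/\int_\R A\,dt$. Then
\begin{equation}\label{eq:T}
T(A):=\int_\R A^2\,dt+10\sigma^2\int_\R|(PA)'|^2\,dt-\frac54\big(C_+(A)^2+C_-(A)^2\big)\ge0.
\end{equation}
Equality holds if and only if $A$ is a multiple of $(5\sigma^2-t^2)_+$.
\end{theorem}

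Let us explain informally where $T$ comes from, placing the centroid at the origin. The obvious way to use the hypothesis is to integrate the potential and its first two derivatives over $\Omega$ against polynomials. This shows that the quantity
\begin{equation}\label{eq:naive}
\int_\R(5\sigma^2-t^2)|A_\omega'|^2\,dt-\int_\R A_\omega^2\,dt
\end{equation}
has zero $\Psi$-average. It vanishes on parabolas, but it has no sign, since $A_\omega$ may be steep where $t^2>5\sigma^2$.

If $\Omega$ is star-shaped, we can also integrate over the smaller copies $s\Omega$, $0<s<1$. We superpose the resulting identities with the weight $s^{-1/2}$. With this exponent the derivative term becomes positive, and the negative part of the quadratic form reduces to the two squares in \eqref{eq:T}. These can be controlled by the Cauchy--Schwarz inequality.

This leads to our main result, which we state for general densities.

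\begin{theorem}\label{thm:newton}
Let $\Psi\ge0$ be continuous, even and not identically zero. Let $\rho\in L^2(\R^3)$ be a probability density that vanishes almost everywhere outside a bounded open set $\Omega$, and suppose that $\Omega$ is star-shaped with respect to the barycentre $\bar x$ of $\rho$. If $U_\Psi\rho$ is quadratic in $\Omega$, then
$$
\rho=\frac{\chi_E}{|E|}\quad\text{a.e.},\qquad E:=\{x:\ \Sigma^{-1}(x-\bar x)\cdot(x-\bar x)<5\},
$$
where $\Sigma$ is the covariance matrix of $\rho$.
\end{theorem}

In the two applications below, ``$\Omega$ is an ellipsoid'' is meant up to a set of measure zero.

\begin{theorem}\label{thm:strong}
Let $\nu\in(-1,\frac12]$ and let $\tau\neq0$ be a symmetric matrix, not a multiple of the identity if $\nu=\frac12$. If $\tau$ has exactly two distinct eigenvalues, assume that $c\le0$ or $c\ge2$. Let $\Omega$ be a non-empty bounded open set, star-shaped with respect to its centroid. If the solution of \eqref{eq:lame} has constant strain in $\Omega$, then $\Omega$ is an ellipsoid.
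\end{theorem}

The new range in Theorem~\ref{thm:strong} is $-2<c\le0$. A volume-preserving transformation has $\operatorname{tr}\tau=0$, so that $c=-\frac23(1-2\nu)$ if there is a double eigenvalue. The theorem therefore applies to \emph{every} non-zero traceless $\tau$. In an incompressible solid one always has $c=0$, and the theorem applies to \emph{every} non-hydrostatic $\tau$.

Theorem~\ref{thm:newton} also applies to media without any symmetry. Let $\mathbb C$ be an elasticity tensor with the usual minor and major symmetries, whose acoustic matrix $L(\xi)_{ik}:=\sum_{j,l}\mathbb C_{ijkl}\xi_j\xi_l$ is positive definite for $\xi\ne0$. The displacement now solves
\begin{equation}\label{eq:aniso}
\dv(\mathbb C\nabla u)=\dv(\tau\chi_\Omega)\quad\text{in }\R^3,\qquad\nabla u\in L^2.
\end{equation}

\begin{theorem}\label{thm:aniso}
Let $\Omega$ be as in Theorem~\ref{thm:strong} and let $a\in\R^3\setminus\{0\}$. If the solution of \eqref{eq:aniso} has constant strain in $\Omega$ for each of the three eigenstresses $\tau=a\otimes e_j+e_j\otimes a$, $j=1,2,3$, then $\Omega$ is an ellipsoid.
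\end{theorem}

\subsection{Discussion}
The closest results to Theorem~\ref{thm:strong} are those of \cite{Song,Mor}, and the reduction to a scalar potential with parameter $c$ is the one in \cite[Lemma~2.1]{Mor}. Neither paper assumes that $\Omega$ is star-shaped. In \cite{Mor} the absence of rotation yields a plane of symmetry, which allows the problem to be lifted to an equilibrium problem in $\R^5$. A rotating inclusion lacks this symmetry, and our proof does not use it. The introduction of \cite{Mor} describes further local and conditional results.

For anisotropic media, Yuan, Huang and Wang \cite{YHW} obtained positive results on the weak conjecture, and counterexamples to the strong one, within particular symmetry classes. Theorem~\ref{thm:aniso} restricts the shape instead of the material, and it uses three of the six independent eigenstresses.

Kernels of the form \eqref{eq:pot} with $\Psi\ge0$ have been studied in connection with nonlocal interaction energies. For quadratic confinement and $\Psi>0$, the minimiser is the uniform measure on an ellipsoid \cite{CS,MMRSV}. A minimiser satisfies two Euler--Lagrange conditions, an equation on its support and an inequality elsewhere, and the uniqueness argument by convexity needs both. In Eshelby's problem only the equation is given. Theorem~\ref{thm:newton} shows that, for square-integrable densities on sets that are star-shaped about the barycentre, the inequality follows from the equation (see Remark~\ref{rem:EL}).

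Two ingredients of our proof are borrowed. The plane-wave decomposition is classical \cite{John}, and it was applied to anisotropic energies by Carrillo and Shu \cite{CS}. The truncated parabola minimises $\int A^2$ for given mass and variance \cite{HL}, and Step~2 in the proof of Theorem~\ref{thm:line} is modelled on the usual proof of that fact. To our knowledge, the inequality \eqref{eq:T} and its use here are new.

\subsubsection{Limitations and open questions}
We do not prove the strong conjecture in full. For $0<c<2$ the profile $2\omega_3^2-c$ changes sign, and our argument gives nothing. In view of \cite{Song}, the range $0<c<1$ is what remains open for the inclusions considered here.

Star-shapedness is used only to ensure that the potential is known on the contracted copies of $\Omega$. We do not know whether it can be removed from Theorem~\ref{thm:newton}. Removing it would prove the strong conjecture for all $c\le0$, and the weak conjecture in every anisotropic medium, for all connected inclusions.

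\subsection{Plan of the paper}
Section~\ref{sec:line} contains the proof of Theorem~\ref{thm:line}. In Section~\ref{sec:newton} we derive the dilation identities and obtain Theorem~\ref{thm:newton}. Theorems~\ref{thm:strong} and~\ref{thm:aniso} are deduced in Section~\ref{sec:elast}.

\section{A sharp inequality on the line}\label{sec:line}

Functions in $H^1(\R)$ are identified with their continuous representatives.

\subsection{The averaging operator $P$}
We first record the properties of the operator in \eqref{eq:PC} that we need.

\begin{lemma}\label{lem:P}
Let $f\in H^1(\R)$ be real-valued with compact support. Then $Pf$ is bounded and locally absolutely continuous, $(Pf)(0)=f(0)$, and
\begin{equation}\label{eq:Pprime}
(Pf)'(t)=\frac12\int_0^1f'(st)\sqrt s\,ds,\qquad\|(Pf)'\|_{L^2}\le\frac12\|f'\|_{L^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Pid}
f=Pf+2t(Pf)'\quad\text{a.e.},\qquad\int_\R f'\,(Pf)'\,dt=2\int_\R|(Pf)'|^2\,dt.
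\end{equation}
\end{lemma}

\begin{proof}
The measure $ds/(2\sqrt s)$ has mass one on $(0,1)$, and $\|f'(s\,\cdot)\|_{L^2}=s^{-1/2}\|f'\|_{L^2}$. The assertions up to \eqref{eq:Pprime} follow from Fubini's theorem and Minkowski's inequality. For $t>0$ we have
\begin{equation}\label{eq:Pint}
\sqrt t\,(Pf)(\pm t)=\frac12\int_0^tf(\pm r)\,\frac{dr}{\sqrt r},
\end{equation}
and differentiation gives the first identity in \eqref{eq:Pid}.

By \eqref{eq:Pprime} and density, it suffices to check the second identity for $f\in C_c^\infty(\R)$. In this case $v:=(Pf)'$ is smooth, $v=O(|t|^{-3/2})$ at infinity by \eqref{eq:Pint}, and $f'=3v+2tv'$. Hence
$$
\int_\R f'v\,dt=3\int_\R v^2\,dt+\int_\R t\,(v^2)'\,dt=2\int_\R v^2\,dt.\qedhere
$$
\end{proof}

\subsection{Proof of the inequality}
The even part of $A$ is compared with a parabola. The resulting estimate has a surplus, which is then used to control the odd part.

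\begin{proof}[Proof of Theorem~\ref{thm:line}]
We proceed in four steps.\smallskip

\noindent\textit{Step~1: Reduction to the half-line.}
For $\ell>0$ we have $T(A(\ell\,\cdot))=T(A)/\ell$, so we may assume that $\sigma^2=\frac15$. Write $A=f+g$, with $f$ even and $g$ odd. Then
\begin{equation}\label{eq:fg}
|g|\le f,\qquad g(0)=0,\qquad\int_0^\infty\Big(t^2-\frac15\Big)f\,dt=0.
\end{equation}
Introduce the non-negative symmetric bilinear form
$$
N(v,w):=\int_0^\infty\big(vw+2(Pv)'(Pw)'\big)\,dt,
$$
and write $N(v):=N(v,v)$ and $C:=C_+$. The operator $P$ preserves parity and $C_\pm(A)=C(f)\pm C(g)$. Therefore
\begin{equation}\label{eq:split}
\frac12T(A)=\Big(N(f)-\frac54C(f)^2\Big)+\Big(N(g)-\frac54C(g)^2\Big).
\end{equation}
We also set
$$
J:=\int_1^\infty(t^2-1)f\,dt\ge0.
$$

\smallskip\noindent\textit{Step~2: The even part.}
Let $f_0(t):=(1-t^2)_+$. By \eqref{eq:Pint}, $Pf_0$ equals $1-\frac15t^2$ on $[0,1]$ and $\frac45t^{-1/2}$ on $[1,\infty)$. Thus, for $t>0$,
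$$
(Pf_0)'(t)=-\frac25\,t\,k(t),\qquad k(t):=\min\{1,t^{-5/2}\}.
$$
Using the first identity in \eqref{eq:Pid}, then \eqref{eq:Pint} and Fubini's theorem, we find
$$
2\int_0^\infty(Pf_0)'(Pf)'\,dt=\frac25\int_0^\infty k\,(Pf-f)\,dt=\frac25\int_0^\infty(k^*-k)f\,dt,
$$
where
$$
k^*(t):=\frac1{2\sqrt t}\int_t^\infty k(r)\,\frac{dr}{\sqrt r}=
\begin{cases}\frac54t^{-1/2}-1&\text{if }0<t\le1,\\[2pt] \frac14t^{-5/2}&\text{if }t\ge1.\end{cases}
$$
Adding $\int_0^\infty f_0f\,dt$ and using the moment condition in \eqref{eq:fg}, we obtain
\begin{align}
N(f_0,f)&=\int_0^1\Big(\frac15-t^2+\frac1{2\sqrt t}\Big)f\,dt-\frac3{10}\int_1^\infty t^{-5/2}f\,dt\nonumber\\
&=C(f)+\int_1^\infty\Big(t^2-\frac15-\frac1{2\sqrt t}-\frac3{10}\,t^{-5/2}\Big)f\,dt.\label{eq:pair}
\end{align}
The last bracket is at least $t^2-1$ for $t\ge1$, and so $N(f_0,f)\ge C(f)+J$.

The function $f_0$ also satisfies the moment condition. Hence \eqref{eq:pair} holds with $f_0$ in place of $f$, and gives
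\begin{equation}\label{eq:f0}
N(f_0)=C(f_0)=\frac45.
\end{equation}
Put $\lambda:=\frac54N(f_0,f)$, so that $f-\lambda f_0$ is $N$-orthogonal to $f_0$. Since $C(f)$ and $J$ are non-negative,
\begin{equation}\label{eq:even}
N(f)=N(f-\lambda f_0)+\frac54N(f_0,f)^2\ge N(f-\lambda f_0)+\frac54C(f)^2+\frac52C(f)J.
\end{equation}

\smallskip\noindent\textit{Step~3: The odd part.}
We have $(Pg)(0)=g(0)=0$ and $(Pg)(1)=\frac12\int_0^1g\,t^{-1/2}\,dt$. Consequently
$$
C(g)=\bigg(\int_0^1(Pg)'\,dt+\int_1^2\frac{g}{2\sqrt t}\,dt\bigg)+\int_2^\infty\frac{g}{2\sqrt t}\,dt=:X+Y.
$$
The Cauchy--Schwarz inequality gives
$$
X^2\le\Big(\frac12+\frac{\log2}4\Big)N(g)\le\frac7{10}N(g).
$$
For $t\ge2$ we have $\frac1{2\sqrt t}\le\frac38\le\frac18(t^2-1)$. Since $|g|\le f$, it follows that $|Y|\le J/8$, and also that $|C(g)|\le C(f)$. From $X^2=(C(g)-Y)^2\ge C(g)^2-2|C(g)|\,|Y|$ we deduce that
\begin{equation}\label{eq:odd}
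\frac54C(g)^2\le\frac78N(g)+\frac5{16}C(f)J.
\end{equation}

\smallskip\noindent\textit{Step~4: Conclusion.}
Inserting \eqref{eq:even} and \eqref{eq:odd} in \eqref{eq:split}, we arrive at
$$
T(A)\ge2N(f-\lambda f_0)+\frac14N(g)\ge\frac18\int_\R(A-\lambda f_0)^2\,dt.
$$
This proves \eqref{eq:T}, and shows that equality forces $A=\lambda f_0$. Conversely, $T(f_0)=0$ by \eqref{eq:split} and \eqref{eq:f0}.
\end{proof}

\section{Characterisation of ellipsoids: The converse of Newton's theorem}\label{sec:newton}

We use the Fourier transform $\hat\rho(\xi)=\int\rho(x)e^{-ix\cdot\xi}\,dx$. For a compactly supported $\rho\in L^2(\R^3)$ and a continuous even profile $\Psi$, of any sign, we define
\begin{equation}\label{eq:defU}
(U_\Psi\rho)(x):=\frac1{(2\pi)^3}\int_{\R^3}\frac{\Psi(\xi/|\xi|)}{|\xi|^2}\,\hat\rho(\xi)\,e^{ix\cdot\xi}\,d\xi.
\end{equation}
The integral converges absolutely because $\hat\rho\in L^2\cap L^\infty$. So $U_\Psi\rho$ is bounded and continuous, and by Plancherel's theorem its second derivatives belong to $L^2(\R^3)$.

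Throughout this section $\rho\in L^2(\R^3)$ is a probability density supported in a ball $B_R(0)$, with barycentre at the origin. Its covariance $\Sigma=\int x\otimes x\,\rho\,dx$ is positive definite. For $\omega\in\Sp$, and for a function $\omega\mapsto h_\omega$ on the sphere, we write
$$
\sigma_\omega^2:=\Sigma\omega\cdot\omega,\qquad\langle h_\omega\rangle:=\frac1{8\pi^2}\int_{\Sp}\Psi(\omega)\,h_\omega\,d\omega.
$$

\subsection{Plane waves}
The next lemma is the classical plane-wave representation, with the regularity that we need.

\begin{lemma}\label{lem:radon}
For almost every $\omega\in\Sp$, the image of the measure $\rho\,dx$ under $x\mapsto x\cdot\omega$ has a density $A_\omega\in H^1(\R)$. This density is non-negative, is supported in $[-R,R]$, and has mass one and second moment $\sigma_\omega^2$. Moreover,
\begin{equation}\label{eq:planch}
\int_{\Sp}\|A_\omega'\|_{L^2}^2\,d\omega=8\pi^2\|\rho\|_{L^2}^2,\qquad\|A_\omega\|_{L^\infty}\le\sqrt{2R}\,\|A_\omega'\|_{L^2},
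\end{equation}
and
\begin{equation}\label{eq:waves}
(U_\Psi\rho)(x)=\langle A_\omega(x\cdot\omega)\rangle\qquad\text{for every }x\in\R^3.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of the image measure is $r\mapsto\hat\rho(r\omega)$. In polar coordinates,
$$
\frac1{2\pi}\int_{\Sp}\int_\R r^2|\hat\rho(r\omega)|^2\,dr\,d\omega=\frac1\pi\int_{\R^3}|\hat\rho|^2\,d\xi=8\pi^2\|\rho\|_{L^2}^2.
$$
Since $\hat\rho$ is bounded, the image measure has an $H^1$ density for almost every $\omega$, and the identity in \eqref{eq:planch} holds. The sign, support and moments of $A_\omega$ are inherited from $\rho$, and the $L^\infty$ bound follows from the Cauchy--Schwarz inequality. Finally, writing \eqref{eq:defU} in polar coordinates gives
$$
(U_\Psi\rho)(x)=\frac1{2(2\pi)^3}\int_{\Sp}\Psi(\omega)\int_\R\hat A_\omega(r)\,e^{irx\cdot\omega}\,dr\,d\omega.
$$
As $\hat A_\omega\in L^1(\R)$ for almost every $\omega$, Fourier inversion yields \eqref{eq:waves}.
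\end{proof}

\subsection{Dilation identities}
For $s>0$ we define the correlations
$$
F_\omega(s):=\int_\R A_\omega(t)A_\omega(st)\,dt,\qquad G_\omega(s):=\int_\R A_\omega'(t)A_\omega'(st)\,dt.
$$
They satisfy
\begin{equation}\label{eq:bounds}
|F_\omega(s)|\le\|A_\omega\|_{L^\infty},\qquad|G_\omega(s)|\le s^{-1/2}\|A_\omega'\|_{L^2}^2.
\end{equation}
When the potential is quadratic, a single constant determines the averages of both correlations.

\begin{lemma}\label{lem:dil}
Suppose that $\rho$ vanishes almost everywhere outside an open set $\Omega$ that is star-shaped with respect to the origin, and that $U_\Psi\rho=p$ in $\Omega$, where $p$ is a polynomial of degree at most two. Set $m:=-\Sigma:D^2p$. Then
\begin{equation}\label{eq:dil}
\langle F_\omega(s)\rangle=\frac m2(5-s^2),\qquad\langle\sigma_\omega^2\,G_\omega(s)\rangle=ms\qquad\text{for every }s\in(0,1].
\end{equation}
\end{lemma}

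\begin{proof}
Let $U:=U_\Psi\rho$ and $\rho_s(x):=s^{-3}\rho(x/s)$. For $s\in(0,1]$ the probability density $\rho_s$ vanishes almost everywhere outside $s\Omega\subset\Omega$.\smallskip

\noindent\textit{Step~1: Testing the potential.}
By \eqref{eq:waves} and Fubini's theorem, and since the barycentre of $\rho$ is the origin,
\begin{equation}\label{eq:F}
\langle F_\omega(s)\rangle=\int_{\R^3}\rho(x)U(sx)\,dx=\int_{\R^3}\rho(x)p(sx)\,dx=p(0)-\frac m2s^2.
\end{equation}

\smallskip\noindent\textit{Step~2: The value of $p(0)$.}
Since $A_\omega\in H^1(\R)$ has compact support, $F_\omega$ is of class $C^1$ on $(0,\infty)$, with
$$
F_\omega'(s)=\int_\R tA_\omega(t)A_\omega'(st)\,dt.
$$
An integration by parts gives $F_\omega'(1)=-\frac12F_\omega(1)$. On $[\frac12,1]$ the function $|F_\omega'|$ is bounded by $\|A_\omega'\|_{L^2}^2$ times a constant depending only on $R$. By \eqref{eq:planch} and dominated convergence, we may take the left derivative of \eqref{eq:F} at $s=1$ under the average. This gives $-m=-\frac12\big(p(0)-\frac m2\big)$, that is, $p(0)=\frac52m$. The first identity in \eqref{eq:dil} follows.

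\smallskip\noindent\textit{Step~3: Testing the Hessian.}
The function $-\Sigma:D^2U$ belongs to $L^2(\R^3)$ and equals $m$ almost everywhere in $\Omega$. Its Fourier transform at $r\omega$ is $\Psi(\omega)\sigma_\omega^2\hat A_\omega(r)$, while $\hat\rho_s(r\omega)=\hat A_\omega(sr)$. Plancherel's theorem in $\R^3$ gives
$$
m=-\int_{\R^3}\rho_s\,\Sigma:D^2U\,dx=\frac1{2(2\pi)^3}\int_{\Sp}\Psi(\omega)\sigma_\omega^2\int_\R r^2\hat A_\omega(r)\overline{\hat A_\omega(sr)}\,dr\,d\omega.
$$
On the other hand, Plancherel's theorem on the line gives
$$
G_\omega(s)=\int_\R A_\omega'(t)\,\frac1sA_\omega'\Big(\frac ts\Big)\,dt=\frac s{2\pi}\int_\R r^2\hat A_\omega(r)\overline{\hat A_\omega(sr)}\,dr.
$$
Comparing the two formulas, we obtain the second identity in \eqref{eq:dil}.
\end{proof}

\subsection{Identification of the ellipsoid}
So far the sign of $\Psi$ has played no role. It enters now, together with Theorem~\ref{thm:line}.

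\begin{proof}[Proof of Theorem~\ref{thm:newton}]
After a translation we may assume that $\bar x=0$.\smallskip

\noindent\textit{Step~1: The average of $T$ vanishes.}
By \eqref{eq:Pid} and \eqref{eq:Pprime},
$$
2\int_\R|(PA_\omega)'|^2\,dt=\int_\R A_\omega'\,(PA_\omega)'\,dt=\frac12\int_0^1G_\omega(s)\sqrt s\,ds.
$$
Writing each square $C_\pm^2$ as a double integral and using its symmetry, we also have
$$
C_\pm(A_\omega)^2=\frac12\int_0^\infty\!\!\int_0^t\frac{A_\omega(\pm t)A_\omega(\pm r)}{\sqrt{tr}}\,dr\,dt
=\frac12\int_0^1\!\!\int_0^\infty A_\omega(\pm t)A_\omega(\pm st)\,dt\,\frac{ds}{\sqrt s}.
$$
Therefore
$$
T(A_\omega)=F_\omega(1)+\frac52\,\sigma_\omega^2\int_0^1G_\omega(s)\sqrt s\,ds-\frac58\int_0^1F_\omega(s)\,\frac{ds}{\sqrt s}.
$$
By \eqref{eq:planch} and \eqref{eq:bounds}, the average over $\omega$ can be exchanged with the integrals in $s$. Lemma~\ref{lem:dil} then yields
\begin{equation}\label{eq:zero}
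\langle T(A_\omega)\rangle=2m+\frac{5m}2\int_0^1s^{3/2}\,ds-\frac{5m}{16}\int_0^1\frac{5-s^2}{\sqrt s}\,ds=2m+m-3m=0.
\end{equation}

\smallskip\noindent\textit{Step~2: The sections determine $\rho$.}
We have $\Psi\ge0$ by assumption, and $T(A_\omega)\ge0$ by Theorem~\ref{thm:line}. So \eqref{eq:zero} implies that $T(A_\omega)=0$ for almost every $\omega$ in the non-empty open set $\{\Psi>0\}$. For these directions $A_\omega$ is the probability density proportional to $(5\sigma_\omega^2-t^2)_+$.

The ellipsoid $E$ is the image of the unit ball under $(5\Sigma)^{1/2}$, and $|(5\Sigma)^{1/2}\omega|^2=5\sigma_\omega^2$. Hence the image of $\chi_E/|E|$ under $x\mapsto x\cdot\omega$ has the same density. It follows that the Fourier transforms of $\rho$ and $\chi_E/|E|$ agree almost everywhere on a non-empty open cone. Both transforms are real-analytic, so they agree on $\R^3$. We conclude that $\rho=\chi_E/|E|$ almost everywhere.
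\end{proof}

\begin{remark}[The Euler--Lagrange inequality]\label{rem:EL}
Under the hypotheses of Theorem~\ref{thm:newton}, with $\bar x=0$, let $p$ be the polynomial that agrees with $U_\Psi\rho$ in $\Omega$. We now know that $A_\omega=\lambda_\omega(5\sigma_\omega^2-t^2)_+$ with $\lambda_\omega>0$. Evaluating \eqref{eq:waves} on $E\cap\Omega$ shows that $p(x)=\langle\lambda_\omega(5\sigma_\omega^2-(x\cdot\omega)^2)\rangle$. Therefore
$$
(U_\Psi\rho)(x)-p(x)=\big\langle\lambda_\omega\big((x\cdot\omega)^2-5\sigma_\omega^2\big)_+\big\rangle\ge0\qquad\text{for every }x\in\R^3.
$$
This is the Euler--Lagrange inequality for the convex energy $\int(U_\Psi\rho-2p)\rho\,dx$.
\end{remark}

\section{Uniformly strained inclusions}\label{sec:elast}

In this section $\Omega$ is a non-empty bounded open set, star-shaped with respect to its centroid. It is connected, so a displacement with constant strain in $\Omega$ is affine in $\Omega$. By Theorem~\ref{thm:newton}, applied to $\rho=\chi_\Omega/|\Omega|$, it suffices in each case to find a non-zero profile $\Psi$ of one sign for which $U_\Psi\chi_\Omega$ is quadratic in $\Omega$. Displacements are written up to additive constants.

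\subsection{Isotropic media}
The reduction below is known for $\nu<\frac12$ (see \cite{ACKLMZ} and \cite[Lemma~2.1]{Mor}). We give it in a form that includes $\nu=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Choose coordinates in which $\tau=\operatorname{diag}(\tau_1,\tau_2,\tau_3)$, and set $\kappa:=\frac1{2(1-\nu)}\in(\frac14,1]$. Let $\phi$ and $\psi$ be the potentials of $\chi_\Omega$ with profiles $1$ and $\tau\omega\cdot\omega$, respectively. Taking Fourier transforms in \eqref{eq:lame}, we find $\hat q(\xi)=-\kappa|\xi|^{-2}(\tau\xi\cdot\xi)\hat\chi_\Omega(\xi)$, and then
\begin{equation}\label{eq:u}
u=\kappa\nabla\psi-\tau\nabla\phi,\qquad\Delta\phi=-\chi_\Omega,\qquad\Delta\psi=\tau:D^2\phi.
\end{equation}
In particular, $\phi$ and $\psi$ are smooth in $\Omega$. Since $u$ is affine in $\Omega$, its curl is constant and its Laplacian vanishes there. By \eqref{eq:u}, the functions
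\begin{equation}\label{eq:const}
(\tau_i-\tau_j)\,\partial_i\partial_j\phi\quad(i\ne j),\qquad\tau:D^2\phi,\qquad\Delta\phi
\end{equation}
are all constant in $\Omega$. We distinguish three cases.\smallskip

\noindent\textit{Case~1: Three equal eigenvalues.}
Here $\nu<\frac12$ by assumption, so $\kappa<1$. Since $u=(\kappa-1)\tau_1\nabla\phi$ with $\tau_1\ne0$, the potential $\phi$ is quadratic in $\Omega$, and we take $\Psi=1$.\smallskip

\noindent\textit{Case~2: Three distinct eigenvalues.}
By \eqref{eq:const} all mixed third derivatives of $\phi$ vanish in $\Omega$, and then $\partial_i^3\phi=\partial_i\Delta\phi=0$ as well. Again $\phi$ is quadratic in $\Omega$.\smallskip

\noindent\textit{Case~3: $\tau_1=\tau_2\ne\tau_3$.}
By \eqref{eq:const} the derivatives $\partial_1\partial_3\phi$, $\partial_2\partial_3\phi$ and $\partial_3^2\phi$ are constant in $\Omega$, so $\partial_3\phi$ is affine there. From
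$$
\nabla(\kappa\psi-\tau_1\phi)=u+(\tau_3-\tau_1)\,\partial_3\phi\;e_3
$$
we see that $\kappa\psi-\tau_1\phi$ is quadratic in $\Omega$. This function is the potential of $\chi_\Omega$ with profile
$$
\Psi(\omega)=\kappa(\tau_3-\tau_1)\,\omega_3^2-(1-\kappa)\tau_1=\frac{\kappa(\tau_3-\tau_1)}2\,(2\omega_3^2-c),
$$
where we used $(1-\kappa)/\kappa=1-2\nu$ and \eqref{eq:c}. For $c\le0$ or $c\ge2$ this profile has one sign and is not identically zero, as required.
\end{proof}

\subsection{Anisotropic media}
Here the non-negative profile comes from the inverse of the acoustic matrix.

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
Let $\Phi$ be the symmetric matrix whose $(i,k)$ entry is the potential of $\chi_\Omega$ with profile $(L(\omega)^{-1})_{ik}$. For $b\in\R^3$, let $u^b$ solve \eqref{eq:aniso} with $\tau=a\otimes b+b\otimes a$. By the hypothesis and linearity, every $u^b$ is affine in $\Omega$. Taking Fourier transforms in \eqref{eq:aniso}, and writing $\partial_b:=b\cdot\nabla$, we find
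$$
u^b=-(\partial_b\Phi)a-(\partial_a\Phi)b.
$$
Since $\Phi$ is symmetric, this gives
$$
\partial_b(\Phi a\cdot a)=\frac12\,b\cdot u^a-a\cdot u^b\qquad\text{for every }b\in\R^3.
$$
Hence $\Phi a\cdot a$ is quadratic in $\Omega$. Its profile is $L(\omega)^{-1}a\cdot a$, which is strictly positive, and so $\Omega$ is an ellipsoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKLMZ} H.~Ammari, Y.~Capdeboscq, H.~Kang, H.~Lee, G.W.~Milton, H.~Zribi: Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor. \emph{J. Math. Pures Appl.} \textbf{94} (2010), 93--106.

\bibitem{CS} J.A.~Carrillo, R.~Shu: Minimizers of 3D anisotropic interaction energies. \emph{Adv. Calc. Var.} \textbf{17} (2024), 775--803.

\bibitem{DF} E.~DiBenedetto, A.~Friedman: Bubble growth in porous media. \emph{Indiana Univ. Math. J.} \textbf{35} (1986), 573--606.

\bibitem{Dive} P.~Dive: Attraction des ellipso\"ides homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton. \emph{Bull. Soc. Math. France} \textbf{59} (1931), 128--140.

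\bibitem{E57} J.D.~Eshelby: The determination of the elastic field of an ellipsoidal inclusion, and related problems. \emph{Proc. Roy. Soc. London Ser. A} \textbf{241} (1957), 376--396.

\bibitem{E61} J.D.~Eshelby: Elastic inclusions and inhomogeneities. In \emph{Progress in Solid Mechanics}, Vol.~II, North-Holland, Amsterdam, 1961, 87--140.

\bibitem{HL} J.L.~Hodges, E.L.~Lehmann: The efficiency of some nonparametric competitors of the $t$-test. \emph{Ann. Math. Statist.} \textbf{27} (1956), 324--335.

\bibitem{John} F.~John: \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}. Interscience, New York, 1955.

\bibitem{KM} H.~Kang, G.W.~Milton: Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture. \emph{Arch. Ration. Mech. Anal.} \textbf{188} (2008), 93--116.

\bibitem{Liu} L.P.~Liu: Solutions to the Eshelby conjectures. \emph{Proc. R. Soc. A} \textbf{464} (2008), 573--594.

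\bibitem{MMRSV} J.~Mateu, M.G.~Mora, L.~Rondi, L.~Scardia, J.~Verdera: Explicit minimisers for anisotropic Coulomb energies in 3D. \emph{Adv. Math.} \textbf{434} (2023), 109333.

\bibitem{Mor} H.~Mortazavi: An inequality for equilibrium measures and the strong Eshelby conjecture for inclusions that do not rotate. Preprint (2026), arXiv:2612.48237.

\bibitem{Nik} W.~Nikliborc: Eine Bemerkung \"uber die Volumpotentiale.~I. \emph{Math. Z.} \textbf{35} (1932), 625--631.

\bibitem{Song} Song: A partial result on the strong Eshelby conjecture for eigenstresses with two equal principal values. Preprint (2026), doi:10.5281/zenodo.25554554. Quoted here as stated in \cite[Theorem~1.1(a)]{Mor}.

\bibitem{YHW} T.~Yuan, K.~Huang, J.~Wang: Solutions to the generalized Eshelby conjecture for anisotropic media: Proofs of the weak version and counter-examples to the high-order and the strong versions. arXiv:2105.08295 (2021).

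\end{thebibliography}

\end{document}
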